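\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\usepackage[margin=2.5cm]{geometry}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Div{\operatorname{div}}
\def\spt{\operatorname{spt}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{The Landau--Lifshitz law for the trajectories of dissipative flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Landau and Lifshitz predicted that the velocity of a particle in a turbulent fluid has mean square increment of order $\epsilon\tau$ over a time lag $\tau$, where $\epsilon$ is the dissipation rate. The corresponding upper bound is known for H\"older continuous solutions. We prove the law from both sides for weak solutions of the Navier--Stokes and Euler equations, assuming Kolmogorov's bound for the third-order absolute structure function and no higher regularity. The constants are independent of the viscosity. The law holds throughout the inertial range outside a set of lags of arbitrarily small logarithmic density, and at every inertial lag up to logarithmic factors. In the class $L^\infty_tC^{1/3}_x$ it holds for all moments and without exceptional lags. For the Euler equations we also show that lower-dimensional dissipation forces anomalous Lagrangian exponents, and that the exponent in Isett's $C^{1/(1-\alpha)}$ estimate for trajectories is optimal for every $\alpha<1/3$.
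\end{abstract}

\section{Introduction}

\subsection{Motivation and Statement}

Let $\T^d=\R^d/\Z^d$, $d\ge2$, and let $u\in L^3((0,T)\times\T^d;\R^d)$ be a distributional solution of
\begin{equation}\label{NS}\tag{NS}
\partial_tu+\Div(u\otimes u)+\nabla p=\nu\Delta u+f,\qquad \Div u=0,
\end{equation}
with $\nu\ge0$, $f\in L^3$, and pressure $p\in L^{3/2}$ of zero spatial mean. We write $\langle\cdot\rangle$ for the space-time average, $\|g\|_q=\langle|g|^q\rangle^{1/q}$, and $\delta_hu(t,x)=u(t,x+h)-u(t,x)$.

Kolmogorov's theory \cite{Kol41} predicts $\|\delta_hu\|_q\sim(\epsilon|h|)^{1/3}$, where $\epsilon$ is the rate of energy dissipation. Its Lagrangian counterpart, due to Landau and Lifshitz \cite[\S33]{LL87} and also associated with Obukhov, concerns the velocity $v$ of a single particle:
\begin{equation}\label{LL}
\langle|v(t+\tau)-v(t)|^2\rangle\sim\epsilon\tau,
\end{equation}
for lags $\tau$ between the Kolmogorov time $(\nu/\epsilon)^{1/2}$ and the turnover time of the largest eddies. Isett \cite{Ise23,Ise25} proved that the trajectories of an $L^\infty_tC^\alpha_x$ Euler flow are $C^{1/(1-\alpha)}$ when this exponent is not an integer. Chang \cite{Cha26} obtained the same estimate for the Navier--Stokes equations, uniformly in $\nu$, after a short initial time. For $\alpha=\frac13$, these results give an upper bound with the scaling of \eqref{LL}.

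Two questions remain. The first is whether the energy cascade actually makes particle velocities this rough. Kolmogorov's $4/5$ law bounds spatial increments from below in terms of $\epsilon$, but it has no known analogue for one particle. Falkovich et al.\ \cite{FXP12} emphasize that \eqref{LL} rests on dimensional analysis alone, with no known relation to the cascade, and the numerical evidence is hard to interpret \cite{LBBT13}. The second question is whether \eqref{LL} survives intermittency. Measured spatial exponents fall below Kolmogorov's for $q>3$, so turbulent flows are not expected to be bounded in $L^\infty_tC^{1/3}_x$. The multifractal model \cite{Bor93} predicts that \eqref{LL} should nevertheless follow from the law of order three. We address both questions.

A \emph{flow} of $u$ is a probability measure $\eta$ on $\Gamma=C([0,T];\T^d)$, concentrated on absolutely continuous solutions of $\dot\gamma=u(t,\gamma)$, under which $\gamma(t)$ is uniformly distributed for each $t$. For smooth $u$, it is the law of the trajectory through a random point. In general, flows exist by the superposition principle \cite{AC14}, and our results hold for all of them. Set $v(t,\gamma)=u(t,\gamma(t))$ and
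\[
S_q(\tau)=\frac1T\int_0^{T-\tau}\!\!\int_\Gamma|v(t+\tau,\gamma)-v(t,\gamma)|^q\,d\eta\,dt,\qquad
\omega_q(\tau)=\sup_{0<s\le\tau}S_q(s)^{1/q}.
\]
For $q=\infty$, $S_q^{1/q}$ means the essential supremum. Fix a nonnegative $\psi_0\in C_c^\infty(0,1)$ of integral one, let $\psi(t)=\psi_0(t/T)$, and define the dissipation rate through the energy balance:
\[
\epsilon=\big|\langle\tfrac12\psi'|u|^2+\psi f\cdot u\rangle\big|.
\]
For smooth solutions, $\epsilon=\nu\langle\psi|\nabla u|^2\rangle$. We assume that $\epsilon>0$ and that
\begin{equation}\label{H}\tag{H}
\|\delta_hu\|_3\le M(|h|+\ell_0)^{1/3}\qquad\text{for all }h\in\R^d.
\end{equation}
Here $\ell_0\ge0$ may be taken to be the Kolmogorov length, so that \eqref{H} only concerns inertial scales. We enlarge $M$, if necessary, so that
\[
MT\ge1,\qquad \|f\|_3\le M^2,\qquad K:=M^3/\epsilon\ge2.
\]
Thus \eqref{H} reads $\langle|\delta_hu|^3\rangle\le K\epsilon(|h|+\ell_0)$. The inertial range of lags is $[\tau_-,\tau_+]$, where
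\[
\tau_-=\max\Big\{C_*\Big(\frac\nu\epsilon\Big)^{1/2},\frac{\ell_0^{2/3}}{M}\Big\},\qquad
\tau_+=c_*\min\Big\{\frac1M,\frac{\epsilon^2}{M^3\|f\|_3^2}\Big\}\ge\frac{c_*}{K^2M}.
\]
Our main result is the following.

\begin{thm}\label{main}
There are positive constants $c_*,C_*,c,C$, depending only on $d$ and $\psi_0$, with the following property. Let $u$ be as above, let $\eta$ be a flow of $u$, let $\tau>0$ belong to $[\tau_-,\tau_+]$, and put $\lambda=\log\frac1{M\tau}$.
\begin{enumerate}[label=(\roman*),font=\upshape]
\item For every $\Lambda\ge1$,
\begin{equation}\label{law}
c(\Lambda K)^{-3}\,\epsilon s\le S_2(s)\le C\Lambda K\,\epsilon s
\end{equation}
for all $s\in[\tau,\tau_+]$ outside a set $\mathcal N$ with $\int_{\mathcal N}\frac{ds}{s}\le C\lambda/\Lambda+C\log(\Lambda K)$.
\item If $C(K\lambda)^2\tau\le\tau_+$, then \eqref{law} holds at $s=\tau$ with $\Lambda=\lambda$.
\item For every $q>2$, we have $\omega_q(\tau)\ge c_q(\epsilon\tau/K)^{1/2}$, where $c_q>0$ depends only on $q,d,\psi_0$.
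\item Suppose that \eqref{H} and the bound on $f$ hold with $\|\cdot\|_\infty$ in place of $\|\cdot\|_3$. If $CK^2\tau\le\tau_+$, then
\[
cK^{-3/2}(\epsilon\tau)^{1/2}\le S_q(\tau)^{1/q}\le CK^{1/2}(\epsilon\tau)^{1/2}\qquad\text{for all }1\le q\le\infty.
\]
\end{enumerate}
\end{thm}

The lower bounds are the main content. To read (i), let $\nu\to0$ with $M$ fixed, $K$ bounded and $\ell_0=(\nu^3/\epsilon)^{1/4}$, and take $\tau=\tau_-$. Both $\lambda$ and the logarithmic length of the inertial range equal $\frac12\log\frac1\nu+O(1)$. Hence \eqref{LL} holds on any prescribed proportion, less than one, of that range, with constants independent of $\nu$.

\begin{remark}
Dissipation alone does not imply \eqref{LL}. Take $T=1$, $f=0$, $\ell_0=0$, $\nu=(2\pi n)^{-2}$ and $u=e^{-t}\sin(2\pi nx_2)e_1$. Then $\epsilon\sim1$, while $S_q(\tau)^{1/q}\sim\tau$. Here $K\sim n$ and $\tau_-\sim1/n$, so the power of $K$ in (iii) is optimal.

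Like the $4/5$ law, Theorem \ref{main} derives a consequence of anomalous dissipation and does not establish that it occurs. We do not show that $S_2(\tau)/(\epsilon\tau)$ approaches a constant, and we do not know whether the exceptional set in (i) can be removed.
\end{remark}

We turn to the Euler equations, by which we mean \eqref{NS} with $\nu=0$ and $f=0$. Define the Lagrangian exponents and the Duchon--Robert distribution \cite{DR00} by
\[
\zeta_q=\liminf_{\tau\to0}\frac{\log S_q(\tau)}{\log\tau},\qquad
-\mathcal D=\partial_t\tfrac12|u|^2+\Div\big((\tfrac12|u|^2+p)u\big).
\]
The second-order exponent is rigid, while the higher ones detect concentration of $\mathcal D$.

\begin{thm}\label{exponents}
Let $u\in L^3$ solve the Euler equations, with $\|\delta_hu\|_3\le C_\alpha|h|^\alpha$ for every $0<\alpha<\frac13$, and let $\eta$ be a flow of $u$.
\begin{enumerate}[label=(\roman*),font=\upshape]
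\item If the kinetic energy is not a.e.\ constant in time, then $S_2(\tau)=\tau^{1+o(1)}$ as $\tau\to0$.
\item Suppose that $u$ is bounded, that $\mathcal D\ge0$, and that $\mathcal D(\Sigma)>0$ for a Borel set $\Sigma\subset(0,T)\times\T^d$ of Hausdorff dimension $d+1-\kappa$, where $\kappa>0$. Then
\[
\zeta_q\le\frac q2-\kappa\Big(\frac q2-1\Big)\qquad\text{for all }2\le q<\infty.
\]
\end{enumerate}
\end{thm}

The bound in (ii) is the exponent that \eqref{LL} predicts when $\epsilon$ is replaced by a local rate $\tau^{-\kappa}$, active with probability $\tau^\kappa$. Part (i) applies to the non-conservative solutions in $\bigcap_{\alpha<1/3}C^\alpha_{t,x}$ constructed in \cite{Ise24}.

Our last result concerns the optimality of Isett's estimate. Following \cite{DT22}, let $X_\alpha$ be the closure in $C^\alpha([0,T]\times\T^3)$ of the set of Euler solutions that are H\"older continuous with some exponent larger than $\alpha$.

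\begin{thm}\label{sharp}
\leavevmode
\begin{enumerate}[label=(\roman*),font=\upshape]
\item Let $u$ solve the Euler equations with $\|\delta_hu\|_\infty\le M|h|^{1/3}$, and let $\eta$ be a flow of $u$. Then $\mathcal D\in L^\infty$, and for $\eta$-a.e.\ $\gamma$ and every interval $I\Subset(0,T)$,
\[
\int_I|\mathcal D(t,\gamma(t))|\,dt\le C_dM^{3/2}\limsup_{\tau\to0}\int_I\frac{|\dot\gamma(t+\tau)-\dot\gamma(t)|}{\tau^{1/2}}\,dt.
\]
\item Let $0<\alpha<\frac13$. For all $u$ in a residual subset of $X_\alpha$, every flow of $u$ satisfies $\zeta_q=\frac{q\alpha}{1-\alpha}$ for all $1\le q<\infty$. In particular, the trajectories of $u$ are not uniformly bounded in $C^s$ for any $s>\frac1{1-\alpha}$.
\end{enumerate}
\end{thm}

By (i), almost every particle path is no better than $C^{3/2}$ on each time interval during which it meets dissipation.

We close with some related work. The Ott--Mann--Gaw\k{e}dzki relation \cite{OM00,FGV01} expresses $\epsilon$ through the relative motion of \emph{two} particles, and Drivas \cite{Dri19} proved a version of it for weak solutions. De Rosa, Drivas, Inversi and Isett \cite{DDII25} showed that lower-dimensional dissipation forces anomalous \emph{spatial} exponents. Theorem \ref{exponents}(ii) is a Lagrangian counterpart of their result. See \cite{Dri26} for a survey. To our knowledge, no lower bound for single-particle increments with the scaling \eqref{LL} had been proved, even in the class $L^\infty_tC^{1/3}_x$.

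\subsection{Strategy for the proof}

Let $z$ be a divergence-free approximation of $u$, and let $Z$ be its value along a trajectory of $u$. Testing the equation with $z$ removes the pressure and gives
\[
\epsilon\approx|\langle\psi\,(v-Z)\cdot\dot Z\rangle|.
\]
When $z$ is a mollification of $u$, this is a form of the energy identity in \cite[Proposition 1.3]{DDII25}. We read the right side as an integral along the trajectory and integrate by parts in time, as in the theory of Young integrals. Every resulting term contains an increment of $v$, which leads to
\begin{equation}\label{heuristic}
\epsilon\lesssim\frac{\omega_2(\tau)}{\tau}\big(\|u-z\|_2+\tau\|D_tz\|_2\big),\qquad D_t=\partial_t+u\cdot\nabla.
\end{equation}
An \emph{upper} bound of order $\tau^{1/2}$ for the bracket therefore gives the \emph{lower} bound in \eqref{LL}.

In the H\"older class, it suffices to cut off $u$ at the length $\tau^{3/2}$. Under \eqref{H}, this choice controls $D_tz$ only in $L^{3/2}$, since in an intermittent flow eddies of many sizes have turnover time $\tau$. We therefore cut off in turnover time. The component of $u$ at length $\ell$ is averaged over a time $\tau$ along each trajectory, truncated at height $\ell/\tau$, and projected back to a divergence-free field. The truncation is the one familiar from real interpolation, and it converts third moments in space into second moments in time. Each dyadic length contributes a bounded amount when summed over \emph{all} dyadic lags. Since the numbers of lengths and of lags are comparable, there is no loss at most lags.

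\subsection{Structure of the Paper}

Section \ref{sec:flux} proves \eqref{heuristic} and deduces Theorem \ref{main}(iv). Section \ref{sec:cutoff} constructs the cutoff in turnover time. Section \ref{sec:law} completes the proofs of Theorems \ref{main} and \ref{exponents}, and Section \ref{sec:sharp} proves Theorem \ref{sharp}.

\section{Flux Inequality}\label{sec:flux}

In this section, we bound the energy flux by Lagrangian increments. Whenever \eqref{H} is assumed, we replace $u$ by $M^{-1}u(t/M,x)$. Theorem \ref{main} is invariant under this change, after which
\[
M=1,\qquad T\ge1,\qquad\|f\|_3\le1,\qquad\epsilon=1/K.
\]
Implicit constants depend only on $d$ and $\psi_0$ unless stated otherwise. We also use $\langle\cdot\rangle$ and $\|\cdot\|_q$ on $(0,T)\times\Gamma$, with the measure $T^{-1}dt\,d\eta$. Composition with $(t,\gamma)\mapsto(t,\gamma(t))$ preserves both.

\subsection{Littlewood--Paley projections}

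Fix a smooth radial $\chi$ with $\chi(\xi)=1$ for $|\xi|\le1$ and $\chi(\xi)=0$ for $|\xi|\ge2$. Let $P_{\le k}$ have symbol $\chi(2^{-k}\xi)$, $\xi\in\Z^d$, and set $P_{>k}=1-P_{\le k}$ and $P_k=P_{\le k}-P_{\le k-1}$. Then $\bar u=P_{\le-1}u$ is the spatial mean, and $\partial_t\bar u=\bar f$. With $\mathbb P$ the Leray projection, define for $k\ge0$
\[
u_k=P_ku,\qquad Q_k=\mathbb P(P_{\le k+1}-P_{\le k-2}).
\]
The operator $Q_k$ is self-adjoint, its symbol is supported in $2^{k-2}\le|\xi|\le2^{k+2}$, and $Q_ku_k=u_k$. The kernels $H_k$ of $\mathbb PP_k$ and $\tilde H_k$ of $Q_k$, viewed on $\R^d$, are $L^1$-normalized dilates of fixed matrix-valued Schwartz functions.

Apply $\mathbb PP_k$ to \eqref{NS}. Since $\int\partial_jH_k(y)\,\delta_{-y}u^j\,dy=0$, we obtain a commutator formula of the type in \cite{CET94,Ise23}:
\begin{equation}\label{Dtuk}
D_tu_k=-\int_{\R^d}\partial_jH_k(y)\,\delta_{-y}u^j\,\delta_{-y}u\,dy+\nu\Delta u_k+\mathbb PP_kf.
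\end{equation}
Consider a lag $\tau>0$ with
\begin{equation}\label{range}
\max\{\nu^{1/2},\ell_0^{2/3}\}\le\tau\le\tfrac12.
\end{equation}
This includes every positive $\tau\in[\tau_-,\tau_+]$, since we take $C_*\ge1$ and $c_*\le\frac14$. Let $N(\tau)$ be the largest integer with $2^{N(\tau)}\le\tau^{-3/2}$. For $0\le k\le N(\tau)$ we have $\ell_0\le2^{-k}$ and $\nu\le2^{-4k/3}$. Hence \eqref{H}, \eqref{Dtuk} and Minkowski's inequality give
\begin{equation}\label{LP}
\|u_k\|_3+\|P_{>k}u\|_3+2^{-2k}\|\Delta Q_ku\|_3\lesssim2^{-k/3},\qquad\|D_tu_k\|_{3/2}\lesssim2^{k/3}.
\end{equation}
Under the assumptions of Theorem \ref{main}(iv), all these bounds hold in $L^\infty$.

\subsection{The Inequality}

Call $z$ \emph{admissible} if it is a divergence-free trigonometric polynomial in $x$ with coefficients in $W^{1,3/2}(0,T)$. By \eqref{NS}, $u_k$ and $P_{\le k}u$ are admissible. For admissible $z$, the function $Z(t,\gamma)=z(t,\gamma(t))$ is bounded and absolutely continuous in $t$, with $\dot Z=(D_tz)(t,\gamma(t))\in L^{3/2}$. Define
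\[
A_r(z,\sigma)=\sigma^{-1/2}\|u-z\|_r+\sigma^{1/2}\|D_tz\|_r.
\]
Writing $v=(v-Z)+Z$, we see that
\begin{equation}\label{upper}
\omega_r(\sigma)\le2\sigma^{1/2}A_r(z,\sigma),\qquad1\le r\le\infty.
\end{equation}
For a test function $\phi(t,x)$, set
\[
\mathcal E(\phi)=\langle\tfrac12|u|^2D_t\phi+pu\cdot\nabla\phi+\phi f\cdot u\rangle,\qquad
R(\phi,z)=\langle(u-z)\cdot(p\nabla\phi+\phi f)-\nu u\cdot\Delta(\phi z)\rangle.
\]
Then $\epsilon=|\mathcal E(\psi)|$, and $\mathcal E(\phi)=T^{-1}\mathcal D(\phi)$ for the Euler equations. The next lemma does not use \eqref{H}.

\begin{lemma}\label{flux}
Let $z$ be admissible, $0<\tau\le\sigma<T$, and $\frac1q+\frac1r\le1$. Let $\phi\in C_c^\infty((0,T-\tau)\times\T^d)$ satisfy $|\phi|+\sigma|D_t\phi|\le1$, and let $|\spt\phi|$ be the normalized measure of its support. Then
\[
|\mathcal E(\phi)-R(\phi,z)|\lesssim|\spt\phi|^{1-\frac1q-\frac1r}A_r(z,\sigma)\Big(\frac{\omega_q(\tau)}{\sigma^{1/2}}+\frac{\sigma^{1/2}}{\tau}S_q(\tau)^{1/q}\Big).
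\]
\end{lemma}

\begin{proof}
Let $\Phi=\phi(t,\gamma(t))$. Since $u\in L^3$, we may test \eqref{NS} with $\phi z$, by approximating the coefficients of $z$ in $W^{1,3/2}$. This gives
\[
\langle u\cdot D_t(\phi z)+pz\cdot\nabla\phi+\nu u\cdot\Delta(\phi z)+\phi f\cdot z\rangle=0.
\]
Subtracting this from $\mathcal E(\phi)$, we find
\[
\mathcal E(\phi)-R(\phi,z)=\langle\dot\Phi(\tfrac12|v|^2-v\cdot Z)-\Phi\,v\cdot\dot Z\rangle.
\]
Let $Y\in L^3$ be defined for $0<t<T-\tau$ and absolutely continuous in $t$, with $\dot Y\in L^{3/2}$. Adding the time derivative of $\Phi(Y\cdot Z-\frac12|Y|^2)$, which has average zero, we obtain
\begin{equation}\label{identity}
\mathcal E(\phi)-R(\phi,z)=-\langle\Phi(v-Y)\cdot\dot Z\rangle-\langle\Phi(Y-Z)\cdot\dot Y\rangle+\tfrac12\langle\dot\Phi(v-Y)\cdot(v+Y-2Z)\rangle.
\end{equation}
Choose $Y(t)=\frac1\tau\int_t^{t+\tau}v(s)\,ds$. With norms taken over $0<t<T-\tau$,
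\[
\|v-Y\|_q\le\omega_q(\tau),\qquad\|\dot Y\|_q=\tau^{-1}S_q(\tau)^{1/q}.
\]
By \eqref{upper}, we also have $\|Y-Z\|_r\le\omega_r(\sigma)+\|v-Z\|_r\le3\sigma^{1/2}A_r(z,\sigma)$. The integrands in \eqref{identity} vanish outside a set of measure $|\spt\phi|$, so H\"older's inequality finishes the proof.
\end{proof}

We apply the lemma with $\phi$ a multiple of $\psi$. Let $\sigma\in[\tau_-,\tau_+]$, and suppose that $z$ is admissible and
\begin{equation}\label{errors}
\|u-z\|_{3/2}\lesssim\sigma^{1/2},\qquad|\langle\psi u\cdot\Delta z\rangle|\lesssim\sigma^{-2}.
\end{equation}
In both of our constructions, the constants in \eqref{errors} will be independent of $c_*$ and $C_*$. Then
\[
|R(\psi,z)|\lesssim\|f\|_3\sigma^{1/2}+\nu\sigma^{-2}\le(c_*^{1/2}+C_*^{-2})\epsilon.
\]
We now fix $c_*$ and $C_*$ so that $|R(\psi,z)|\le\epsilon/2$ and $\spt\psi_0\subset(0,1-c_*)$. Since $|\psi|+\sigma|\psi'|\lesssim1$, there is a constant $C_1\ge1$ such that
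\begin{equation}\label{key}
\epsilon\le C_1A_r(z,\sigma)\Big(\frac{\omega_q(\tau)}{\sigma^{1/2}}+\frac{\sigma^{1/2}}{\tau}S_q(\tau)^{1/q}\Big),\qquad0<\tau\le\sigma,\quad\frac1q+\frac1r=1.
\end{equation}
The choice $\sigma=\tau$ bounds $\omega_q(\tau)$ from below. To reach the increment at the exact lag $\tau$, we take $\sigma$ larger.

\begin{lemma}\label{exact}
Let $\frac1q+\frac1r=1$, $\Lambda\ge1$, $L=(4C_1\Lambda K)^2$, $\tau>0$, and $\sigma=L\tau\in[\tau_-,\tau_+]$. Suppose that $\omega_q(\tau)\le2(\Lambda\tau)^{1/2}$, and that some admissible $z$ satisfies \eqref{errors} and $A_r(z,\sigma)^2\le\Lambda$. Then
\[
S_q(\tau)^{2/q}\gtrsim(\Lambda K)^{-3}\epsilon\tau.
\]
\end{lemma}

\begin{proof}
The first term in \eqref{key} is at most $2C_1\Lambda L^{-1/2}=\epsilon/2$. Hence $S_q(\tau)^{2/q}\ge\epsilon^2\tau/(4C_1^2\Lambda L)$, and $\epsilon=1/K$.
\end{proof}

\subsection{The H\"older Case}

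\begin{proof}[Proof of Theorem \ref{main}(iv)]
For positive $\sigma\in[\tau_-,\tau_+]$, take $z=P_{\le N}u$ with $N=N(\sigma)$. The $L^\infty$ version of \eqref{LP} gives $A_\infty(z,\sigma)^2\le\Lambda$ for a constant $\Lambda=\Lambda(d)\ge1$. It also gives
\[
|\langle\psi u\cdot\Delta z\rangle|\le\sum_{k=0}^N|\langle\psi\,\Delta Q_ku\cdot u_k\rangle|\lesssim2^{4N/3}\le\sigma^{-2}.
\]
Thus \eqref{errors} holds. Taking $\sigma=\tau$ in \eqref{upper}, we get $\omega_\infty(\tau)\le2(\Lambda\tau)^{1/2}$, which is the upper bound. Lemma \ref{exact} with $q=1$ gives the lower bound for $S_1(\tau)$, and $S_q^{1/q}\ge S_1$ for all $q$.
\end{proof}

\section{Cutoff in Turnover Time}\label{sec:cutoff}

This section constructs the fields that replace $P_{\le N}u$ in the presence of intermittency. We assume only \eqref{H} with $M=1$, and $\|f\|_3\le1$.

\begin{prop}\label{cutoff}
There are admissible fields $z^\tau$, indexed by the lags $\tau>0$ satisfying \eqref{range}, such that $A_r(\tau):=A_r(z^\tau,\tau)$ obeys
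\begin{gather}
A_r(\tau)\lesssim_r1\qquad\text{for }1\le r<2,\label{A1}\\
A_2(\tau)^2+\int_\tau^{1/2}A_2(s)^2\,\frac{ds}s\lesssim\log\frac1\tau,\label{A2}
\end{gather}
and \eqref{errors} holds with $z=z^\tau$ and $\sigma=\tau$. For bounded solutions of the Euler equations, moreover,
\begin{equation}\label{A3}
\|u-z^\tau\|_3\lesssim(\tau\|u\|_\infty)^{1/3}+\tau^{1/2}.
\end{equation}
\end{prop}

\subsection{The Construction}

Let $0\le k\le N(\tau)$ and $U_k(t,\gamma)=u_k(t,\gamma(t))$. Extend $U_k$ to an even, $2T$-periodic function of $t\in\R$. With $\mathcal M$ the Hardy--Littlewood maximal operator in $t$, set
\[
a_k=\mathcal MU_k,\qquad b_k=\mathcal M\dot U_k+2^ka_k^2.
\]
These functions do not depend on $\tau$. The periodic maximal theorem on each trajectory, together with \eqref{LP}, gives
\begin{equation}\label{ab}
\|a_k\|_3\lesssim2^{-k/3},\qquad\|b_k\|_{3/2}\lesssim2^{k/3}.
\end{equation}
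Let $\rho_\tau$ be a standard even mollifier in time, supported in $[-\tau,\tau]$. Let $\Theta$ be the nearest-point projection of $\R^d$ onto the closed ball of radius $2^{-k}/\tau$ about the origin. Define
\[
g_k^\tau=\Theta(\rho_\tau*U_k).
\]
We have the pointwise bounds
\begin{gather*}
|U_k-\rho_\tau*U_k|+\tau|\partial_t(\rho_\tau*U_k)|\lesssim\min\{\mathcal MU_k,\tau\mathcal M\dot U_k\},\\
|U_k-\Theta(U_k)|\le\min\{|U_k|,\tau2^k|U_k|^2\}.
\end{gather*}
Since $\Theta$ is $1$-Lipschitz, it follows that
\begin{equation}\label{pointwise}
|U_k-g_k^\tau|+\tau|\dot g_k^\tau|\lesssim\min\{a_k,\tau b_k\},\qquad|g_k^\tau|\lesssim\min\{a_k,2^{-k}/\tau\}.
\end{equation}

We now return to Eulerian variables. For $g$ on $(0,T)\times\Gamma$, let $\Pi g(t,x)$ be its conditional expectation given $(t,\gamma(t))=(t,x)$. That is, $\langle\phi\,\Pi g\rangle=\langle\phi(t,\gamma(t))\,g\rangle$ for every bounded Borel $\phi$. The operator $\Pi$ is a positive contraction on each $L^r$, and $\Pi U_k=u_k$. Averaging the time derivative of $\phi(t,\gamma(t))g_k^\tau$, for test functions $\phi$, shows that
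\begin{equation}\label{transport}
\partial_t\Pi g_k^\tau+\partial_j(u^j\Pi g_k^\tau)=\Pi\dot g_k^\tau
\end{equation}
in distributions. With $N=N(\tau)$, define
\[
z^\tau=\bar u+\sum_{k=0}^NQ_k\Pi g_k^\tau.
\]
This field is admissible by \eqref{transport}. No spatial regularity of $\Pi g_k^\tau$ is needed. We have
\begin{align}
u-z^\tau&=P_{>N}u+\sum_{k=0}^NQ_k\Pi(U_k-g_k^\tau),\label{dec1}\\
D_tz^\tau&=\bar f+\sum_{k=0}^NQ_k\Pi\dot g_k^\tau+\sum_{k=0}^NB_k[\Pi g_k^\tau],\label{dec2}
\end{align}
where
\[
B_k[w]=u\cdot\nabla Q_kw-Q_k\partial_j(u^jw)=-\int_{\R^d}\delta_{-y}u^j(x)\,\partial_j\tilde H_k(y)\,w(x-y)\,dy.
\]
By \eqref{H} and $\ell_0\le2^{-k}$,
\begin{equation}\label{Bk}
\|B_k[w]\|_r\lesssim2^{2k/3}\|w\|_m,\qquad\frac1r=\frac13+\frac1m.
\end{equation}

\subsection{Almost Orthogonality}

The commutators $B_k$ are not localized in frequency, but they still add like orthogonal functions. We need this for fields with values in a Hilbert space, in order to treat all lags at once.

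\begin{lemma}\label{orth}
Let $\mathcal H$ be a separable Hilbert space, and let $w_k$, $0\le k\le N=N(\tau)$, be $\mathcal H^d$-valued fields with $\|w_k\|_6\le2^{-2k/3}$. Then $\|\sum_kB_k[w_k]\|_2^2\lesssim N+1$.
\end{lemma}

\begin{proof}
Write $B_k=B_k[w_k]$. Our convolution estimates use only the Minkowski and H\"older inequalities, so they hold for $\mathcal H$-valued functions. In particular, \eqref{Bk} gives $\|B_k\|_2\lesssim1$.

Let $k\ge j+8$ and $m=\lfloor(j+k)/2\rfloor$, so that $j+4\le m\le k-4$. Inspection of the frequency supports shows that
\[
P_{>m}B_j=P_{>m}(P_{>m-2}u\cdot\nabla Q_jw_j),\qquad
P_{\le m}B_k=P_{\le m}\partial_i(P_{>k-5}u^i\,Q_kw_k).
\]
By \eqref{LP},
\[
\|P_{>m}B_j\|_2\lesssim2^{-m/3}2^{j/3},\qquad\|P_{\le m}B_k\|_2\lesssim2^m2^{-k/3}2^{-2k/3}.
\]
Consequently, the $L^2$ inner products satisfy
\[
|(B_j,B_k)|\le|(P_{>m}B_j,B_k)|+|(B_j,P_{\le m}B_k)|\lesssim2^{-|k-j|/6}.
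\]
The final bound also holds when $|k-j|<8$. Summing over $j$ and $k$ proves the lemma.
\end{proof}

\subsection{The Proof}

We prove Proposition \ref{cutoff}. The first terms in \eqref{dec1} and \eqref{dec2} satisfy
\begin{equation}\label{tail}
\|P_{>N(\tau)}u\|_3+\tau\|\bar f\|_3\lesssim\tau^{1/2}.
\end{equation}

\textit{Estimate \eqref{A1}.} We may assume $\frac32\le r<2$. Let $\theta=\frac3r-1\in(\frac12,1]$. By \eqref{ab}, \eqref{pointwise} and \eqref{Bk},
\begin{align*}
\|U_k-g_k^\tau\|_r+\tau\|\dot g_k^\tau\|_r&\lesssim\|a_k\|_3^{1-\theta}(\tau\|b_k\|_{3/2})^\theta\lesssim\tau^\theta2^{(2\theta-1)k/3},\\
\tau\|B_k[\Pi g_k^\tau]\|_r&\lesssim\tau2^{2k/3}\|a_k\|_3^\theta(2^{-k}/\tau)^{1-\theta}\lesssim\tau^\theta2^{(2\theta-1)k/3}.
\end{align*}
Since $2^N\le\tau^{-3/2}$, the sum over $k\le N$ is at most $C_r\tau^{1/2}$. With \eqref{tail}, this proves \eqref{A1}.

\textit{Estimate \eqref{A2}.} Let $\mu$ be the sum of the unit mass at $\tau$ and the measure $ds/s$ on $(\tau,\frac12)$. We must bound $\int A_2(s)^2d\mu(s)$. Splitting the integral at $s=a/b$ shows that
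\begin{equation}\label{elementary}
\int s^{-1}\min\{a,sb\}^2\,d\mu(s)\le3ab\qquad\text{for all }a,b\ge0.
\end{equation}
The terms in \eqref{tail} contribute at most a multiple of the mass of $\mu$, which is $O(\log\frac1\tau)$. The symbols of the $Q_k$ have bounded overlap, and $N(s)\le N=N(\tau)$. By Plancherel's theorem, \eqref{pointwise}, \eqref{elementary} and \eqref{ab}, the sum in \eqref{dec1} and the first sum in \eqref{dec2} contribute at most a multiple of
\[
\sum_{k=0}^N\Big\langle\int s^{-1}\min\{a_k,sb_k\}^2\,d\mu(s)\Big\rangle\le3\sum_{k=0}^N\|a_k\|_3\|b_k\|_{3/2}\lesssim N+1.
\]
For the commutators, take $\mathcal H=L^2(\mu)$ and $w_k(s)=s^{1/2}\mathbf 1_{\{k\le N(s)\}}\Pi g_k^s$. By \eqref{pointwise} and \eqref{elementary},
\[
\int_{\{k\le N(s)\}}s|g_k^s|^2\,d\mu(s)\lesssim\int s^{-1}\min\{2^{-k},sa_k\}^2\,d\mu(s)\le3\cdot2^{-k}a_k.
\]
Jensen's inequality for $\Pi$ now gives $\|w_k\|_6\lesssim(2^{-k}\|a_k\|_3)^{1/2}\lesssim2^{-2k/3}$. By Lemma \ref{orth}, the commutators also contribute $O(N+1)$. Since $N+1\lesssim\log\frac1\tau$, we obtain \eqref{A2}.

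\textit{Estimate \eqref{errors}.} The first bound is contained in \eqref{A1}. For the second, \eqref{LP} and \eqref{pointwise} give
\[
|\langle\psi u\cdot\Delta z^\tau\rangle|\lesssim\sum_{k=0}^N\|\Delta Q_ku\|_3\|a_k\|_3\lesssim2^{4N/3}\le\tau^{-2}.
\]

\textit{Estimate \eqref{A3}.} If $\nu=0$ and $f=0$, we bound one increment in \eqref{Dtuk} by $2\|u\|_\infty$. Since also $a_k\lesssim\|u\|_\infty$, we get $\|b_k\|_3\lesssim2^{2k/3}\|u\|_\infty$. The sum in \eqref{dec1} therefore has $L^3$ norm at most a multiple of
\[
\sum_k\min\{2^{-k/3},\tau\|u\|_\infty2^{2k/3}\}\lesssim(\tau\|u\|_\infty)^{1/3}.
\]
Together with \eqref{tail}, this completes the proof. \qed

\section{Lagrangian Structure Functions}\label{sec:law}

We now insert the fields of Proposition \ref{cutoff} into the flux inequality, first globally and then near the set where dissipation concentrates.

\subsection{The Two-Sided Law}

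\begin{proof}[Proof of Theorem \ref{main}(i)--(iii)]
Let $L$ be as in Lemma \ref{exact}. Call $s\in[\tau,\tau_+]$ \emph{good} if
\[
Ls\le\tau_+,\qquad A_2(s)^2\le\Lambda,\qquad A_2(Ls)^2\le\Lambda.
\]
For good $s$, \eqref{upper} gives $S_2(s)\le\omega_2(s)^2\le4\Lambda s=4\Lambda K\epsilon s$. Lemma \ref{exact}, applied at the lag $s$ with $q=r=2$ and $z=z^{Ls}$, gives the lower bound in \eqref{law}. By \eqref{A2} and Chebyshev's inequality, the remaining lags have $ds/s$-measure at most $\log L+C\lambda/\Lambda$. This proves (i).

For (ii), let $\Lambda$ be a large constant multiple of $\lambda$. The hypothesis ensures $L\tau\le\tau_+$, and \eqref{A2} at the lags $\tau$ and $L\tau$ shows that $\tau$ is good. The constant multiple is absorbed into $c$ and $C$.

For (iii), use \eqref{key} with $\sigma=\tau$ and $z=z^\tau$. Since $r<2$, \eqref{A1} gives $\omega_q(\tau)\gtrsim_q\epsilon\tau^{1/2}=(\epsilon\tau/K)^{1/2}$.
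\end{proof}

\subsection{Scaling Exponents}

In this subsection we do not normalize $M$, and implicit constants may depend on $u$ and on the exponents.

\begin{proof}[Proof of Theorem \ref{exponents}]
Fix $0<\beta<\frac17$, and choose $0<\alpha<\frac13$ with $\frac32(\frac13-\alpha)<\beta$. Since $|h|^\alpha\le\ell_0^{\alpha-1/3}(|h|+\ell_0)^{1/3}$, condition \eqref{H} holds for all small $\tau$ with
\begin{equation}\label{choice}
\ell_0=\tau^{3/2},\qquad M=\tau^{-\beta}.
\end{equation}

(i) Since the energy is not constant, we can choose $\psi_0$ so that $\epsilon>0$. Then $K=\tau^{-3\beta}/\epsilon$, $\tau_-\le\tau$ and $\tau_+=c_*\tau^\beta$. For small $\tau$, Theorem \ref{main}(ii) applies and gives $\tau^{1+10\beta}\le S_2(\tau)\le\tau^{1-4\beta}$. As $\beta$ is arbitrarily small, the claim follows.

(ii) Apply Proposition \ref{cutoff} with \eqref{choice} and undo the normalization. For all small $\tau$, we obtain an admissible $z$ with
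\begin{equation}\label{nearcritical}
A_2(z,\tau)\le\tau^{-2\beta},\qquad\|u-z\|_3\le\tau^{1/3-2\beta}.
\end{equation}

We next choose the test function. We may assume that $\Sigma$ stays away from $t=0$ and $t=T$. Fix $0<\kappa'<\kappa$. For any $m_0$, we can cover $\Sigma$ by dyadic cubes that meet it, using at most $2^{m(d+1-\kappa')}$ cubes of side $2^{-m}$ for each $m\ge m_0$, and no larger ones. Once $\sum_{m\ge m_0}m^{-2}<\mathcal D(\Sigma)$, the cubes of some side $2^{-m}$ have total $\mathcal D$-measure at least $m^{-2}$. Since $\mathcal D\ge0$, there are therefore arbitrarily small $\delta=2^{-m}$ and test functions $0\le\phi\le1$, supported in a fixed compact time interval, with
\[
\mathcal E(\phi)\gtrsim m^{-2},\qquad|\nabla_{t,x}\phi|\lesssim\delta^{-1},\qquad|\spt\phi|\lesssim\delta^{\kappa'}.
\]
Fix $\theta>0$ and take $\tau=\delta^{1+\theta}$. As $u$ is bounded, $|\phi|+\tau|D_t\phi|\lesssim1$.

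It remains to control the pressure. If $J_k$ is the kernel of $(-\Delta)^{-1}P_k$, then $\Div u=0$ gives
\[
P_kp=\int_{\R^d}\partial_i\partial_jJ_k(y)\,\delta_{-y}u^i\,\delta_{-y}u^j\,dy.
\]
Hence $\|P_kp\|_{3/2}\lesssim2^{-(2/3-\beta)k}$. Since $u-z$ is divergence-free,
\[
|R(\phi,z)|=\big|\langle(u-z)\cdot(P_{>m}p\,\nabla\phi-\phi\nabla P_{\le m}p)\rangle\big|\lesssim\tau^{1/3-2\beta}\delta^{-1/3-\beta}.
\]
If $\beta$ is small in terms of $\theta$, this is a positive power of $\delta$, and so is $o(m^{-2})$. Lemma \ref{flux} with $r=2$ and $\sigma=\tau$, together with \eqref{nearcritical}, yields
\[
m^{-2}\lesssim\delta^{\kappa'(\frac12-\frac1q)}\tau^{-\frac12-2\beta}\omega_q(\tau).
\]
For every $\zeta<\zeta_q$ we have $\omega_q(\tau)\lesssim\tau^{\zeta/q}$. Letting $m\to\infty$, we conclude that
\[
\frac\zeta q\le\frac12+2\beta-\frac{\kappa'}{1+\theta}\Big(\frac12-\frac1q\Big).
\]
Finally, let $\beta\to0$, $\theta\to0$, $\kappa'\to\kappa$ and $\zeta\to\zeta_q$, in this order.
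\end{proof}

\section{Optimal Regularity of Trajectories}\label{sec:sharp}

We finish with the proof of Theorem \ref{sharp}. If $u$ solves the Euler equations and $\|\delta_hu\|_\infty\le|h|^\alpha$ with $0<\alpha\le\frac13$, then \eqref{Dtuk} gives
\begin{equation}\label{holder}
\|P_{>N}u\|_\infty\lesssim2^{-\alpha N},\qquad\|D_tP_{\le N}u\|_\infty\lesssim2^{(1-2\alpha)N}.
\end{equation}
In both parts we reduce to this normalization by rescaling time.

\subsection{The Critical Exponent}

Let $\alpha=\frac13$, $z=P_{\le N}u$ and $F_N=-(u-z)\cdot D_tz$. By \eqref{holder}, the $F_N$ are uniformly bounded. Taking $Y=Z$ in \eqref{identity} gives
\[
\mathcal E(\phi)=\langle\phi F_N\rangle+\tfrac12\langle|u-z|^2D_t\phi\rangle+\langle p(u-z)\cdot\nabla\phi\rangle.
\]
The last two terms tend to zero. Thus $\mathcal D\in L^\infty$, and $F_N\to\mathcal D$ weakly$^*$ in $L^\infty$.

Fix $I\Subset(0,T)$ and $\varphi\in C_c^\infty(I)$ with $|\varphi|\le1$. Set
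\[
G_N(\gamma)=\int\varphi(t)F_N(t,\gamma(t))\,dt,\qquad G(\gamma)=\int\varphi(t)\mathcal D(t,\gamma(t))\,dt.
\]
For every Borel set $\Omega\subset\Gamma$,
\[
\int_\Omega G_N\,d\eta=T\langle\varphi F_N\,\Pi\mathbf 1_\Omega\rangle\longrightarrow\int_\Omega G\,d\eta.
\]
The $G_N$ are uniformly bounded, so Fatou's lemma gives $G\le\limsup_NG_N$ almost everywhere.

Now let $\tau=2^{-2N/3}$ and $Y(t)=\frac1\tau\int_t^{t+\tau}v(s)\,ds$. Along almost every trajectory,
\[
(v-Z)\cdot\dot Z=(v-Y)\cdot\dot Z+(Y-Z)\cdot\dot Y-\tfrac12\partial_t|Y-Z|^2,
\]
and \eqref{holder} gives $|\dot Z|\lesssim\tau^{-1/2}$ and $|Y-Z|\lesssim\tau^{1/2}$. Therefore
\[
|G_N(\gamma)|\lesssim\sup_{0<s\le\tau}\int_I\frac{|\dot\gamma(t+s)-\dot\gamma(t)|}{s^{1/2}}\,dt+\tau\|\varphi'\|_{L^1}.
\]
Letting $N\to\infty$ bounds $G(\gamma)$ by the right side of the inequality in Theorem \ref{sharp}(i). We apply this to all intervals with rational endpoints and, for each, to a countable $L^1$-dense family of functions $\varphi$ as above. Taking the supremum over $\varphi$, and exhausting a general interval from inside, proves (i). \qed

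\subsection{Exponents below One Third}

Let $0<\alpha<\frac13$, $\beta_0=\frac\alpha{1-\alpha}<\frac12$, and $e(t)=\frac12\int|u(t,x)|^2dx$. De Rosa and Tione \cite[Theorem 1.2]{DT22} proved that, for all $u$ in a residual subset of $X_\alpha$,
\begin{equation}\label{DT}
e\notin W^{s,1}(I)\qquad\text{for every }s>2\beta_0\text{ and every open interval }I\subset[0,T].
\end{equation}
Fix such a solution and a flow. For small $\tau$, choose $N$ with $2^{-(1-\alpha)N}\sim\tau$. By \eqref{holder}, $A_\infty(P_{\le N}u,\tau)\lesssim\tau^{\beta_0-1/2}$, so \eqref{upper} gives $\zeta_q\ge q\beta_0$. Since $S_q\ge S_1^q$, it remains to show that $\zeta_1\le\beta_0$.

Suppose not. Then $\omega_1(\tau)\lesssim\tau^\beta$ for some $\beta\in(\beta_0,1-\beta_0)$. Apply Lemma \ref{flux} with $q=1$, $r=\infty$, $\sigma=\tau$ and a test function $\varphi\in C_c^\infty(0,T/2)$ of time alone. In this case $R=0$, and we obtain
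\[
\Big|\int\varphi'e\,dt\Big|\lesssim\tau^{\beta_0+\beta-1}\big(\|\varphi\|_\infty+\tau\|\varphi'\|_\infty\big),
\]
with a constant depending on the solution and the flow. Let $I\Subset(0,T/2)$, and let $w$ be measurable and supported in $I$, with $|w|\le1$. We take first $\varphi=\tau\rho_\tau*w$, and then the compactly supported primitive of $(\rho_\tau-\rho_{\tau/2})*w$. Both choices satisfy $\|\varphi\|_\infty+\tau\|\varphi'\|_\infty\lesssim\tau$. By duality,
\[
\tau\|(\rho_\tau*e)'\|_{L^1(I)}+\|\rho_\tau*e-\rho_{\tau/2}*e\|_{L^1(I)}\lesssim\tau^{\beta_0+\beta}.
\]
Summing the second bound over the lags $2^{-j}\tau$ gives $\|e-\rho_\tau*e\|_{L^1(I)}\lesssim\tau^{\beta_0+\beta}$. With the first bound, this yields $\|e(\cdot+\tau)-e\|_{L^1(I')}\lesssim\tau^{\beta_0+\beta}$ for $I'\Subset I$ and small $\tau$. Hence $e\in W^{s,1}(I')$ for every $0<s<\beta_0+\beta$. This contradicts \eqref{DT} and proves (ii). \qed

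\end{document}
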